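\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\TV}{\mathcal{W}_{\mathrm{TV}}}
\newcommand{\bt}{\tilde{\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mixing for the Langevin equation with nonlinear damping]
{A short proof of mixing for the Langevin equation with polynomial or singular damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Langevin equation with a confining potential and a nonlinear damping that is either polynomial or singular at zero velocity. Mian and Nguyen recently determined when this equation is globally well posed and obtained mixing rates, which are algebraic in most regimes. We give a short proof of their theorems. One Lyapunov function handles all polynomial dampings, and a logarithmic correction of it handles the singular ones in every dimension $d\ge2$. The argument also gives more: the rate is exponential in all of their ergodic regimes, and no relation between the growth of the potential and the order of the singularity is needed.
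\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the system
\begin{equation}\label{eq:sde}
\begin{aligned}
\d x(t)&=v(t)\,\d t,\\
\d v(t)&=-v(t)\,\d t-\nabla U(x(t))\,\d t-\nabla G(v(t))\,\d t+\sqrt{\sigma}\,\d W(t)
\end{aligned}
\end{equation}
for the position $x\in\R^d$ and the velocity $v\in\R^d$ of a particle. Here $W$ is a standard Brownian motion in $\R^d$, $\sigma>0$, the potential $U$ is confining, and $G$ is a nonlinear damping. Informally, we prove the following.

\begin{theorem}\label{thm:meta}
Let $U(x)$ behave like $|x|^\lambda$ with $\lambda\ge2$. Let $\nabla G(v)$ behave either like $a_4|v|^{\alpha-2}v$ with $\alpha>2$ \textup{(}polynomial damping\textup{)} or like $-a_4v/|v|^{\beta+1}$ with $\beta\ge1$ \textup{(}singular damping\textup{)}, where $a_4>0$. Under the hypotheses of Section~\ref{sec:main}:

1. Solutions are global, except for singular damping with $d=\beta=1$ and $\sigma>2a_4$. In that case the velocity reaches $0$ in finite time a.s.

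2. For polynomial damping, and for singular damping with $d\ge2$, the system converges exponentially fast to a unique invariant probability measure. For singular damping with $d=1$ there is no such measure.
\end{theorem}

The precise statements are Theorems~\ref{thm:wp} and~\ref{thm:mix}. They contain the main results of Mian and Nguyen \cite[Theorems 1.1, 2.5 and 2.8]{MN}. No result of \cite{MN} is used in the proofs.

\subsection{Literature background}
For $G\equiv0$, exponential mixing was proved in \cite{MSH,Talay} by adding a multiple of $x\cdot v$ to the energy. Wu \cite{Wu} treated state-dependent friction, using the exponential of the energy plus the product of $v$ with a bounded vector field. For potentials that are singular in the position, Herzog and Mattingly \cite{HM} used an exponential of the same kind, with the vector field pointing along $\nabla U$; see \cite{LM} for Coulomb interactions. Singular forces acting on the velocity were studied by Song and Xie \cite{SX} under an integrability condition, which fails for the dampings considered here.

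The closest work is \cite{MN}, where the problem in the present form and part~1 of Theorem~\ref{thm:meta} appear, together with the non-existence of invariant measures for $d=1$. That paper obtains an exponential rate for polynomial damping with $\alpha\le\lambda$. It obtains algebraic rates of every order for $\alpha>\lambda$, and for singular damping with $d\ge2$. When $\beta>1$ it assumes that $\nabla G$ is a sum of two radial powers and that $\beta(\lambda-4)<6(\lambda-1)$. The mixing proof uses five Lyapunov functions, selected according to $(d,\alpha,\beta,\lambda)$, and the well-posedness proof uses several more, as well as a comparison with a Bessel-type process.

\subsection{Methodology of the proofs}
Write $f=\nabla U(x)$ and $m=\sqrt{1+|f|^2}$. Our Lyapunov function is $e^{\varepsilon\Lambda}$, where, for a large $K$ and a small $\delta$,
\begin{equation}\label{eq:Lambda-intro}
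\Lambda=K\Big(U(x)+\frac{|v|^2}2\Big)+\frac{f\cdot v}{m}
-\delta\Big[\log|v|+16\log\big(\sigma+(m+1)|v|-f\cdot v\big)\Big].
\end{equation}
For polynomial damping the bracket is omitted. What remains is a function of the type introduced in \cite{Wu,HM}. Since $f/m$ is bounded, the second term produces an error of size only $|\nabla G|$, so $\alpha$ never has to be compared with $\lambda$.

For singular damping, the obstacle can be described heuristically as follows. When $|x|$ is large, the force $-f$ balances the repulsion at a small velocity parallel to $f$. A particle that kept this velocity would climb the potential. As is pointed out in \cite{MN}, the noise must therefore be used at small velocities. The last logarithm in \eqref{eq:Lambda-intro} measures how fast the noise drives $v$ away from the ray spanned by $f$. Its argument is a regularization of the classical parabolic coordinate $|f||v|-f\cdot v$. A radial force only rescales this coordinate, so the order of the singularity plays no part in the estimate (Lemma~\ref{lem:key}). The resulting gain is of order $m/|v|$, which is exactly the cost of the barrier $-\log|v|$. This barrier appears in \cite{MN} for $\beta=1$; here it serves for every $\beta$. The correction by the parabolic coordinate is the new ingredient of this note.

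The other steps are classical in method. Non-explosion follows from Khasminskii's supermartingale argument \cite{Kh}, applied first at infinity and then at $v=0$. Explosion follows from the function used in Feller's test \cite[Section 5.5]{KS}. The minorization follows the scheme of \cite{MSH}.

\subsection{Organization of the paper}
Section~\ref{sec:main} lists the hypotheses and the two theorems. Well-posedness is proved in Section~\ref{sec:wp}. The Lyapunov function is analyzed in Section~\ref{sec:lyap}, and mixing is deduced in Section~\ref{sec:mix}.

\section{Assumptions and main results}\label{sec:main}

The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on the point $z=(x,v)$. Throughout,
\[
r=|v|,\qquad f=\nabla U(x),\qquad m=\sqrt{1+|f|^2},\qquad \xi=\frac fm,\qquad J=U(x)+\frac{r^2}2 .
\]
The generator of \eqref{eq:sde} is
\[
L=v\cdot\nabla_x-\big(v+f+\nabla G(v)\big)\cdot\nabla_v+\frac\sigma2\Delta_v .
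\]
We often use the chain rule $L\phi(\Theta)=\phi'(\Theta)L\Theta+\frac\sigma2\phi''(\Theta)|\nabla_v\Theta|^2$.

\subsection{Well-posedness}
The next three assumptions are those of \cite{MN}, except that we need no bound on $\nabla^2G$.

\begin{assumption}\label{as:U}
$U\in C^\infty(\R^d;[0,\infty))$, and there are $\lambda\ge2$ and $a_1,a_2,a_3>0$ with
\begin{gather*}
a_1^{-1}|x|^\lambda-a_1\le U(x)\le a_1(1+|x|^\lambda),\qquad x\cdot\nabla U(x)\ge a_2|x|^\lambda-a_3,\\
|\nabla U(x)|\le a_1(1+|x|^{\lambda-1}),\qquad |\nabla^2U(x)|\le a_1(1+|x|^{\lambda-2}).
\end{gather*}
\end{assumption}

\begin{assumption}[Polynomial damping]\label{as:poly}
$G\in C^\infty(\R^d;[0,\infty))$, and there are $\alpha>2$, $1\le\tilde\alpha<\alpha$, $a_4>0$ and $a_5\ge0$ with
\[
\big|\nabla G(v)-a_4r^{\alpha-2}v\big|\le a_5(r^{\tilde\alpha-1}+1).
\]
\end{assumption}

\begin{assumption}[Singular damping]\label{as:sing}
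$G\in C^\infty(\R^d\setminus\{0\};\R)$, and there are $\beta\ge1$, $0\le\bt<\beta$, $a_4>0$ and $a_6\in\R$ with
\[
\big|\nabla G(v)+a_4r^{-\beta-1}v\big|\le|a_6|(r^{-\bt}+1).
\]
\end{assumption}

We record some immediate consequences. Under Assumption~\ref{as:U}, $m$ is comparable to $1+|x|^{\lambda-1}$, so
\begin{equation}\label{eq:U}
m\to\infty\ \text{ as }|x|\to\infty,\qquad m\le C(1+U),\qquad|\nabla^2U|\le Cm .
\end{equation}
Under Assumption~\ref{as:poly},
\begin{equation}\label{eq:poly}
v\cdot\nabla G\ge\tfrac12a_4r^\alpha-C,\qquad|\nabla G|\le C(1+r^{\alpha-1}).
\end{equation}
Under Assumption~\ref{as:sing}, we split the total damping into radial and tangential parts:
\begin{equation}\label{eq:split}
-v-\nabla G(v)=\gamma(v)\,v+h(v),\qquad\gamma(v)\in\R,\quad h(v)\perp v .
\end{equation}
Then
\begin{equation}\label{eq:sing}
|\gamma-a_4r^{-\beta-1}|\le C(1+r^{-\bt-1}),\qquad
\gamma\ge\tfrac12a_4r^{-\beta-1}-C,\qquad|\nabla G|\le C(1+r^{-\beta}).
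\end{equation}

The phase space is $\X=\R^d\times\D$. For polynomial damping $\D=\R^d$. For singular damping $\D=\R^d\setminus\{0\}$ if $d\ge2$, and $\D=(0,\infty)$ if $d=1$.

\begin{theorem}\label{thm:wp}
Let $U$ satisfy Assumption~\ref{as:U}, and let $z_0=(x_0,v_0)\in\X$.

1. Let $G$ satisfy Assumption~\ref{as:poly}, or let it satisfy Assumption~\ref{as:sing} with
\begin{equation}\label{eq:global}
d>1\quad\text{or}\quad\beta>1\quad\text{or}\quad\sigma\le2a_4 .
\end{equation}
Then \eqref{eq:sde} has a unique global strong solution in $\X$ starting from $z_0$.

2. Let $G$ satisfy Assumption~\ref{as:sing} with $d=\beta=1$ and $\sigma>2a_4$. Then the explosion time $T$ has finite mean, and $v(t)\to0$ as $t\uparrow T$ a.s.
\end{theorem}

\subsection{Ergodicity and mixing}
In the setting of Theorem~\ref{thm:wp}, part 1, let $P_t(z,\cdot)$ be the law at time $t$ of the solution started from $z$. The total variation distance is $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. For singular damping we need one more hypothesis, on the tangential force in \eqref{eq:split}.

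\begin{assumption}\label{as:tan}
$|h(v)|\le C(1+r^{-\kappa})$ for some $0\le\kappa<(\beta+1)/2$.
\end{assumption}

\begin{remark}\label{rem:tan}
This is weaker than what is assumed in \cite{MN}. For $\beta=1$ it follows from Assumption~\ref{as:sing}, with $\kappa=\bt<1$. For $\beta>1$, \cite[Assumption 2.6]{MN} makes $\nabla G(v)$ parallel to $v$, so $h\equiv0$. In particular, the Coulomb and Lennard-Jones dampings are allowed for every $\lambda\ge2$ and $d\ge2$.
\end{remark}

\begin{theorem}\label{thm:mix}
Let $U$ satisfy Assumption~\ref{as:U}.

1. Let $G$ satisfy Assumption~\ref{as:poly}. Then $P_t$ has a unique invariant probability measure $\nu$, and there is a function $V:\X\to[1,\infty)$ such that, for all $t\ge0$, $z\in\X$ and $n\ge1$,
\begin{align}
\TV\big(P_t(z,\cdot),\nu\big)&\le Ce^{-ct}\,V(z),\label{eq:exp}\\
\TV\big(P_t(z,\cdot),\nu\big)&\le\frac{C_n}{(1+t)^n}\,V_n(z),\qquad V_n=(1+\log V)^n .\label{eq:alg}
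\end{align}

2. Let $d=1$, and let $G$ satisfy Assumption~\ref{as:sing} and \eqref{eq:global}. Then $P_t$ has no invariant probability measure.

3. Let $d\ge2$, and let $G$ satisfy Assumptions~\ref{as:sing} and~\ref{as:tan}. Then the conclusions of part 1 hold.
\end{theorem}

\begin{remark}
The proof gives $V_n\le C_n(1+J)^n$ in part 1 and $V_n\le C_n(1+J+|\log r|)^n$ in part 3. The function $V$ itself grows exponentially in $J$. When $\alpha\le\lambda$, the proof in \cite{MN} yields \eqref{eq:exp} with a prefactor of order $1+J$. That refinement is not part of the theorem stated there, and we do not pursue it.
\end{remark}

\section{Well-posedness}\label{sec:wp}

\subsection{Local solutions}
The coefficients of \eqref{eq:sde} are smooth on the open set $\X$. Hence there is a unique strong solution $z(t)$ up to an explosion time $T\in(0,\infty]$. On $\{T<\infty\}$, the path eventually stays outside any given compact subset of $\X$ as $t\uparrow T$; see \cite[Sections 1.1--1.2]{Hsu}.

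\begin{lemma}\label{lem:super}
Let $O\subset\X$ be an open set containing $z_0$, and let $\tau\le T$ be the exit time from $O$. Suppose that $\Theta\in C^2(O;[0,\infty))$ satisfies $L\Theta\le C(1+\Theta)$ in $O$. Then, for every $t>0$, $\Theta(z(\cdot))$ is a.s.\ bounded on $[0,t\wedge\tau)$.
\end{lemma}

\begin{proof}
Let $\tau_n\uparrow\tau$ be the exit times from an exhaustion of $O$ by relatively compact open sets containing $z_0$. By It\^o's formula, $e^{-Cs}(1+\Theta(z(s)))$ stopped at $\tau_n$ is a positive supermartingale. Its supremum exceeds $N$ with probability at most $(1+\Theta(z_0))/N$. Let $n\to\infty$, and then $N\to\infty$.
\end{proof}

\subsection{Polynomial damping}
The next lemma settles the polynomial case. It also reduces the singular case to the behavior near $v=0$.

\begin{lemma}\label{lem:bounded}
Under Assumption~\ref{as:U} and either Assumption~\ref{as:poly} or~\ref{as:sing}, the solution is a.s.\ bounded on $[0,T)$ whenever $T<\infty$. Consequently $T=\infty$ a.s.\ for polynomial damping. For singular damping, $v(t)\to0$ as $t\uparrow T$ a.s.\ on $\{T<\infty\}$.
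\end{lemma}

\begin{proof}
Take a smooth $\chi(v)\ge0$ that vanishes near $0$ and equals $r^2/2$ for $r\ge1$. For $\Theta=U+\chi$,
\[
L\Theta=f\cdot(v-\nabla\chi)-\nabla\chi\cdot(v+\nabla G)+\tfrac\sigma2\Delta\chi .
\]
The functions $v-\nabla\chi$ and $\Delta\chi$ are bounded. The middle term is bounded for $r\le1$. For $r\ge1$ it equals $-r^2-v\cdot\nabla G$, which is bounded above by \eqref{eq:poly} or \eqref{eq:sing}. Thus $L\Theta\le Cm\le C(1+\Theta)$. Since $\Theta\to\infty$ as $|z|\to\infty$, Lemma~\ref{lem:super} with $O=\X$ gives the first claim. A bounded path cannot leave all compact subsets of $\R^{2d}$, and in the singular case it can leave those of $\X$ for good only if $v(t)\to0$.
\end{proof}

\subsection{Singular damping}
By \eqref{eq:split},
\begin{equation}\label{eq:logr}
L\log r=\gamma-\frac{f\cdot v}{r^2}+\frac{\sigma(d-2)}{2r^2}.
\end{equation}

\begin{lemma}\label{lem:nohit}
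Under Assumptions~\ref{as:U} and~\ref{as:sing} and condition \eqref{eq:global}, $T=\infty$ a.s.
\end{lemma}

\begin{proof}
Fix an integer $R>|z_0|$. On $O=\{z\in\X:|z|<R\}$, let $\ell=1+\log(R/r)\ge1$. With constants depending on $R$, \eqref{eq:sing} and \eqref{eq:logr} give
\[
L\ell\le-a_4r^{-\beta-1}-\tfrac\sigma2(d-2)r^{-2}+Cr^{-\bt-1}\qquad\text{in }O .
\]
If $\beta>1$, the right side is bounded above. If $\beta=1$, then $a_4+\frac\sigma2(d-2)\ge0$ by \eqref{eq:global}, so $L\ell\le Cr^{-\bt-1}$ with $\bt<1$. In both cases $r^2L\ell\le Cr^\eta$ for some $\eta>0$. Therefore
\[
L\log\ell=\frac{\ell r^2L\ell-\sigma/2}{r^2\ell^2}\le\frac{C\ell r^\eta-\sigma/2}{r^2\ell^2}.
\]
This is negative for small $r$, and hence bounded above in $O$. By Lemma~\ref{lem:super} with $\Theta=\log\ell$, the velocity a.s.\ cannot tend to $0$ in finite time while the path remains in $O$. As $R$ is arbitrary, Lemma~\ref{lem:bounded} shows that $\P(T<\infty)=0$.
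\end{proof}

\begin{lemma}\label{lem:hit}
Under Assumptions~\ref{as:U} and~\ref{as:sing}, if $d=\beta=1$ and $\sigma>2a_4$, then $\E T<\infty$.
\end{lemma}

\begin{proof}
Since $v>0$, we have $x(t)\ge x_0$. By Assumption~\ref{as:U}, $U'$ is bounded below on $[x_0,\infty)$. Fix $a\in(a_4,\sigma/2)$. Because $\bt<1$, there is a constant $B$ such that
\[
-v-U'(x)-G'(v)\le b(v):=\frac av+B-v\qquad\text{for }x\ge x_0,\ v>0 .
\]
Set
\[
\rho(y)=y^{2a/\sigma}e^{(2By-y^2)/\sigma},\qquad
F(v)=\frac2\sigma\int_0^v\frac1{\rho(y)}\int_y^\infty\rho(s)\,\d s\,\d y .
\]
The function $F$ is finite because $2a/\sigma<1$. It is positive and increasing. Since $\frac\sigma2\rho'/\rho=b$, it solves $\frac\sigma2F''+bF'=-1$. Thus $LF\le-1$ for $x\ge x_0$. Let $T_n\uparrow T$ be the exit times from an exhaustion of $\X$ by relatively compact open sets. It\^o's formula gives $\E[t\wedge T_n]\le F(v_0)$, and so $\E T\le F(v_0)$.
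\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Part 1 follows from Lemmas~\ref{lem:bounded} and~\ref{lem:nohit}. Part 2 follows from Lemmas~\ref{lem:bounded} and~\ref{lem:hit}.
\end{proof}

\section{Lyapunov functions for ergodicity}\label{sec:lyap}

Assumption~\ref{as:U} is in force in this section. Call a continuous real function on $\X$ \emph{proper} if its sublevel sets are compact subsets of $\X$. For each type of damping we shall find a smooth proper function $\Lambda$ and a proper function $D\ge1$ such that
\begin{equation}\label{eq:goal}
L\Lambda\le-cD+C,\qquad|\nabla_v\Lambda|^2\le CD .
\end{equation}
This is enough, by the following standard observation (cf.\ \cite{Wu,HM}).

\begin{lemma}\label{lem:expo}
For such $\Lambda$ and $D$ and for small $\varepsilon>0$, the function $V=e^{\varepsilon(\Lambda-\min\Lambda)}\ge1$ is proper and satisfies $LV\le-V+C$.
\end{lemma}

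\begin{proof}
For small $\varepsilon$,
\[
LV=\varepsilon V\big(L\Lambda+\tfrac{\varepsilon\sigma}2|\nabla_v\Lambda|^2\big)\le\varepsilon V\big(-\tfrac c2D+C\big).
\]
The right side is at most $-V$ outside a compact subset of $\X$, and $LV+V$ is bounded on that subset.
\end{proof}

\subsection{Polynomial damping}
The first estimate is shared by both types of damping.

\begin{lemma}\label{lem:Phi}
There is $K\ge2$ such that $\Phi=KJ+\xi\cdot v$ satisfies
\[
\Phi\ge J-\tfrac12,\qquad|\nabla_v\Phi|\le Kr+1,\qquad
L\Phi\le-m-2r^2+|\nabla G|-Kv\cdot\nabla G+C .
\]
\end{lemma}

\begin{proof}
The first two bounds hold for any $K\ge2$, since $|\xi|\le1$. The Jacobian $\nabla_x\xi=m^{-1}(I-\xi\otimes\xi)\nabla^2U$ is bounded by \eqref{eq:U}, and $\xi\cdot f=m-1/m\ge m-1$. Hence
\[
L(\xi\cdot v)=v\cdot(\nabla_x\xi)v-\xi\cdot f-\xi\cdot v-\xi\cdot\nabla G\le-m+C_0(1+r^2)+|\nabla G| .
\]
Since $LJ=-r^2-v\cdot\nabla G+\sigma d/2$, we may take $K=C_0+2$.
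\end{proof}

\begin{lemma}\label{lem:poly}
Under Assumption~\ref{as:poly}, the functions $\Lambda=\Phi$ and $D=m+r^2$ are proper and satisfy \eqref{eq:goal}.
\end{lemma}

\begin{proof}
By \eqref{eq:poly}, $|\nabla G|-Kv\cdot\nabla G$ is bounded above. Apply Lemma~\ref{lem:Phi} and \eqref{eq:U}.
\end{proof}

\subsection{Singular damping}
Let $d\ge2$ and let Assumption~\ref{as:sing} hold. By \eqref{eq:sing},
\[
|\nabla G|-Kv\cdot\nabla G\le C(1+r)(1+r^{-\beta})\le r^2+Cr^{-\beta}+C .
\]
Lemma~\ref{lem:Phi} therefore gives
\begin{equation}\label{eq:LPhi}
L\Phi\le-m-r^2+Cr^{-\beta}+C .
\end{equation}
It remains to cancel the term $r^{-\beta}$. The function $-\log r$ does so, but by \eqref{eq:logr} it costs $|f|/r$. To pay for this, set
\[
M=m+1,\qquad Z=Mr-f\cdot v,\qquad Y=\sigma+Z .
\]
Note that
\begin{equation}\label{eq:Z}
r\le Z\le2Mr,\qquad M\le2m,\qquad M^2-|f|^2=2M .
\end{equation}

\begin{lemma}\label{lem:key}
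We have
\[
|\nabla_v\log Y|^2\le\frac M{2\sigma r},\qquad L\log Y\ge\frac M{8r}-C\big(m+r^2+|h|^2\big).
\]
\end{lemma}

\begin{proof}
We have $\nabla_vY=Mv/r-f$. Substituting $f\cdot v=Mr-Z$ and using the identity in \eqref{eq:Z}, we find
\begin{equation}\label{eq:ids}
v\cdot\nabla_vY=Z,\qquad-f\cdot\nabla_vY=\frac{MZ}r-2M,\qquad
|\nabla_vY|^2=\frac{2MZ}r-2M,\qquad\Delta_vY=\frac{(d-1)M}r .
\end{equation}
Since $Y^2\ge4\sigma Z$, the third identity gives the first claim. By the chain rule, \eqref{eq:split}, \eqref{eq:ids} and $d\ge2$,
\begin{equation}\label{eq:LlogY}
L\log Y\ge\frac Mr\Big[\frac{Z+\sigma/2}Y-\frac{\sigma Z}{Y^2}\Big]
+\frac{\gamma Z-2M}Y+h\cdot\nabla_v\log Y+\frac{v\cdot\nabla_xY}Y .
\end{equation}
We estimate the four terms in order. The bracket equals
\[
\frac{Z^2+\sigma Z/2+\sigma^2/2}{(Z+\sigma)^2}\ge\frac14 .
\]
The second term is at least $-Cm$, because $\gamma\ge-C$, $0\le Z\le Y$ and $Y\ge\sigma$. By the first claim and Young's inequality, the third term is at least $-M/(8r)-|h|^2/\sigma$. For the fourth, $\nabla_xY=\nabla^2U\,(r\xi-v)$, and
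\[
|r\xi-v|^2\le2r^2-2r\,\xi\cdot v=\frac{2r}m\,(mr-f\cdot v)\le\frac{2rZ}m\le\frac{2Y^2}m .
\]
Since $|\nabla^2U|\le Cm$, it follows that $|v\cdot\nabla_xY|/Y\le Cr\sqrt m\le C(m+r^2)$. Inserting these bounds in \eqref{eq:LlogY} proves the second claim.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $d\ge2$, and let Assumptions~\ref{as:sing} and~\ref{as:tan} hold. For a suitable $\delta>0$, the functions
\[
\Lambda=\Phi-\delta(\log r+16\log Y),\qquad D=m+r^2+\frac Mr+r^{-\beta-1}
\]
are proper and satisfy \eqref{eq:goal}.
\end{lemma}

\begin{proof}
By \eqref{eq:logr} and \eqref{eq:sing}, $L\log r\ge\frac12a_4r^{-\beta-1}-M/r-C$. Add $16$ times the second bound of Lemma~\ref{lem:key}. Since $2\kappa<\beta+1$, the term $C|h|^2$ is at most $\frac14a_4r^{-\beta-1}+C'$. We obtain
\[
L(\log r+16\log Y)\ge\frac Mr+\frac{a_4}4r^{-\beta-1}-C_1(m+r^2).
\]
Choose $\delta=1/(2C_1)$. Then \eqref{eq:LPhi} gives
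\[
L\Lambda\le-\frac{m+r^2}2-\frac{\delta M}r-\frac{\delta a_4}4r^{-\beta-1}+Cr^{-\beta}+C\le-cD+C .
\]
By Lemmas~\ref{lem:Phi} and~\ref{lem:key}, and since $\beta\ge1$,
\[
|\nabla_v\Lambda|^2\le C\Big(1+r^2+r^{-2}+\frac Mr\Big)\le CD .
\]
This proves \eqref{eq:goal}. The function $D$ is proper by \eqref{eq:U}. Finally, $\sigma\le Y\le C(1+J)^2$ by \eqref{eq:U} and \eqref{eq:Z}, and $r\le1+J$. Hence
\[
\tfrac12J+\delta|\log r|-C\le\Lambda\le C(1+J+|\log r|),
\]
so $\Lambda$ is proper.
\end{proof}

\section{Ergodicity and mixing}\label{sec:mix}

We use two published results.

\smallskip
\emph{H\"ormander's theorem} (\cite{Ho}, in the form of \cite[Theorem 3]{IK}). Consider a non-explosive diffusion on an open set $\X\subset\R^N$ with generator $X_0+\frac12\sum_{i\ge1}X_i^2$, where the vector fields are smooth. If the fields $X_i$ and $[X_i,X_0]$, $i\ge1$, span $\R^N$ at every point, then for $t>0$ the transition kernel has a density $p_t(z,z')$ that is smooth on $\X\times\X$.

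\smallskip
\emph{Harris' theorem} \cite[Theorem 1.2]{HaM}. Let $P$ be a Markov kernel, and let $V\ge1$ satisfy $PV\le\theta V+C$ with $\theta\in(0,1)$. Suppose that for each $R$ there are $\eta>0$ and a probability measure $\mu$ with $P(z,\cdot)\ge\eta\mu$ whenever $V(z)\le R$. Then $P$ has a unique invariant probability measure $\nu$, and $\TV(P^k(z,\cdot),\nu)\le Ce^{-ck}V(z)$ for all integers $k\ge0$.

\smallskip
The next two lemmas are stated under the hypotheses of part 1 or part 3 of Theorem~\ref{thm:mix}. In these cases $\D$ is path connected and contains $\R^d\setminus\{0\}$.

\begin{lemma}\label{lem:control}
$P_t(z_0,O)>0$ for all $t>0$, all $z_0\in\X$ and all nonempty open sets $O\subset\X$.
\end{lemma}

\begin{proof}
Choose $(x_1,v_1)\in O$ with $u=(x_1-x_0)/t\ne0$. Fix a continuous curve in $\D$ from $v_0$ to $u$, and another from $u$ to $v_1$. Let $\bar v$ run through the first curve during $[0,\eta]$, stay at $u$ during $[\eta,t-\eta]$, and run through the second curve during $[t-\eta,t]$. Put $\bar x(s)=x_0+\int_0^s\bar v$. Then $\bar x(t)=x_1+O(\eta)$, so $(\bar x(t),\bar v(t))\in O$ for small $\eta$.

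The path $(\bar x,\bar v)$ solves the integral form of \eqref{eq:sde} with $W$ replaced by the continuous function
\[
w(s)=\sigma^{-1/2}\Big(\bar v(s)-v_0+\int_0^s\big(\bar v+\nabla U(\bar x)+\nabla G(\bar v)\big)\Big).
\]
The drift is Lipschitz on a compact neighborhood of this path in $\X$. By Gr\"onwall's inequality, $z(t)\in O$ whenever $\sup_{s\le t}|W(s)-w(s)|$ is small enough. This event has positive probability, since $w(0)=0$.
\end{proof}

\begin{lemma}\label{lem:minor}
For each compact set $\mathcal K\subset\X$ there are $\eta>0$ and a probability measure $\mu$ such that $P_1(z,\cdot)\ge\eta\mu$ for all $z\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $X_0$ be the drift and $X_i=\sqrt\sigma\,\partial_{v_i}$. Then $[X_i,X_0]$ equals $\sqrt\sigma\,\partial_{x_i}$ plus a combination of the $\partial_{v_j}$, so H\"ormander's theorem applies. The density $p_{1/2}$ is continuous and not identically zero. Hence $p_{1/2}\ge c$ on $O\times O'$ for some nonempty bounded open sets $O,O'\subset\X$. The function $z\mapsto P_{1/2}(z,O)$ is positive by Lemma~\ref{lem:control} and lower semicontinuous by Fatou's lemma. It is therefore at least some $c'>0$ on $\mathcal K$. The Chapman--Kolmogorov equation gives $P_1(z,A)\ge cc'\,\mathrm{Leb}(A\cap O')$ for $z\in\mathcal K$.
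\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
\emph{Parts 1 and 3.} Let $V$ be given by Lemma~\ref{lem:expo}, applied to the functions of Lemma~\ref{lem:poly} or Lemma~\ref{lem:sing}. Apply It\^o's formula to $e^tV(z(t))$, stopped on leaving compact sets. Fatou's lemma then gives $P_1V\le e^{-1}V+C$. Since $V$ is proper, Lemma~\ref{lem:minor} shows that Harris' theorem applies to $P_1$. Let $\nu$ be the unique invariant probability measure of $P_1$.

For each $s\ge0$, the measure $\nu P_s$ is also invariant for $P_1$, so $\nu P_s=\nu$. Thus $\nu$ is the unique invariant probability measure of the semigroup. The distance $\TV(P_t(z,\cdot),\nu)$ is nonincreasing in $t$, so the bound at integer times gives \eqref{eq:exp}. We may take $C\ge1$ there.

To prove \eqref{eq:alg}, let $t_0=\frac2c\log(CV(z))$, with $c$ and $C$ as in \eqref{eq:exp}. For $t\ge t_0$, the distance is at most $e^{-ct/2}\le C_n(1+t)^{-n}$. For $t\le t_0$, it is at most
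\[
1\le\frac{(1+t_0)^n}{(1+t)^n}\le\frac{C_nV_n(z)}{(1+t)^n}.
\]

\emph{Part 2.} As observed in \cite{MN}, the position is strictly increasing, because $v>0$. Hence $\E\arctan x(1)>\E\arctan x(0)$ for every initial law, and no initial law is invariant.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{HaM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. 63, pages 109--117. Birkh\"auser, 2011. arXiv:0810.2777.

\bibitem{HM} D.~P. Herzog and J.~C. Mattingly. Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials. \emph{Comm. Pure Appl. Math.}, 72(10):2231--2255, 2019.

\bibitem{Ho} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{Hsu} E.~P. Hsu. \emph{Stochastic Analysis on Manifolds}. American Mathematical Society, 2002.

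\bibitem{IK} K.~Ichihara and H.~Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete}, 30:235--254, 1974.

\bibitem{KS} I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem{Kh} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Springer, second edition, 2012.

\bibitem{LM} Y.~Lu and J.~C. Mattingly. Geometric ergodicity of Langevin dynamics with Coulomb interactions. \emph{Nonlinearity}, 33(2):675--699, 2020.

\bibitem{MSH} J.~C. Mattingly, A.~M. Stuart, and D.~J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.}, 101(2):185--232, 2002.

\bibitem{MN} B.~Mian and H.~D. Nguyen. Lyapunov functions for the Langevin equation with dissipative damping. arXiv:2611.01187, 2026.

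\bibitem{SX} R.~Song and L.~Xie. Well-posedness and long time behavior of singular Langevin stochastic differential equations. \emph{Stochastic Process. Appl.}, 130(4):1879--1896, 2020.

\bibitem{Talay} D.~Talay. Stochastic Hamiltonian systems: exponential convergence to the invariant measure, and discretization by the implicit Euler scheme. \emph{Markov Process. Related Fields}, 8(2):163--198, 2002.

\bibitem{Wu} L.~Wu. Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems. \emph{Stochastic Process. Appl.}, 91(2):205--238, 2001.

\end{thebibliography}

\end{document}
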